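# A short proof that paths to locally stable marriages are NP-hard to find

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoefer and Wagner proved that it is NP-hard to decide whether local blocking-pair dynamics can reach a locally stable marriage. This holds even if the dynamics start from the empty matching and no two men are linked. We prove it by a short direct reduction from SAT, with strict and complete preference lists. In our instances all women but one have the same list, and the remaining woman has its reverse. A second short reduction gives both of their hardness theorems for a prescribed target matching. The only outside result we use is the NP-hardness of SAT.

## 1. The problem and the results

There is a set $U$ of men and a set $W$ of women. Each agent strictly ranks all agents of the other side, and prefers any partner to being single. There is also a fixed undirected graph of *links* $L$ on $U\cup W$.

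Given a matching $M$, a man *sees* a woman if their distance in the graph $L\cup M$ is at most 2. They *block* if he sees her and each prefers the other to their current situation. A *step* matches a blocking pair and leaves their former partners single. A matching is *locally stable* if no pair blocks. This notion is due to Arcaute and Vassilvitskii [1].

**Theorem 1.** *It is NP-hard to decide whether some locally stable matching can be reached from the empty matching. This holds even if all lists are strict and complete, no two men are linked, and all women but one have the same list.*

### Previous work

Without the last restriction, Theorem 1 is the main hardness theorem of Hoefer and Wagner [2, Theorem 3]. The simplest earlier proof I know is the one in their full version, which they credit to an anonymous referee. It has three ingredients:

1. The theorem of Manlove, Irving, Iwama, Miyazaki and Morita [4] that deciding the existence of a perfect stable matching is NP-complete for incomplete lists with restricted ties.
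2. A gadget with two extra women for each tie.
3. A nine-agent "circling gadget" for each woman, with a case analysis of its dynamics showing that it cannot stabilize on its own.

Hoefer and Wagner also prove two hardness theorems for reaching a *given* locally stable matching [2, Theorems 1 and 2]. They give a simpler template for that question in [3]. As they note in [2], it covers neither job-market games nor the empty initial matching.

### What is new

Our proof of Theorem 1 removes the dependence on [4] and never uses ties. One triangle of women replaces all the circling gadgets. We do not analyse cycling at all. The only obstruction needed is that a man who moves inside the triangle leaves one of its women single.

Two ideas are adapted from [2]. The entrance $h,g$ below, after which a man loses sight of the options he did not choose, comes from the referee's tie gadget. A triangle of linked women also appears in the circling gadget.

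Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 proves both given-target theorems with one construction. Section 5 shows that the problem in Theorem 1 is in NP, and that the one exceptional woman is necessary. We do not treat the results of [2] on memory, exponential sequences or centralized computation.

## 2. Routes

We say that a man is *at* his partner, and that he *moves* when he is the man of a step. When no two men are linked, a man sees exactly

- the women within two links of him, whom he *always sees*, and
- his partner and the women linked to her.

We specify a man's preferences by a *route*: a list of women written **from worse to better**. Women inside braces are ordered arbitrarily. All women not on the route are ranked below it, in any order, so his list is strict and complete.

In our constructions each man starts single or on his route, and the women he always sees are on his route. A single man can move only to one of those women, and a matched man can move only to a better woman. Hence **no man is ever matched off his route.**

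## 3. Proof of Theorem 1

Take a CNF formula with no empty clause.

**Agents.** The men are $a$, $z$, a man $u_x$ for each variable $x$, and a man $u_C$ for each clause $C$. The women are $h,h',g,p,q$, a woman $w_\ell$ for each literal $\ell$ (two per variable), and a woman $w_{C,\ell}$ for each clause $C$ and literal $\ell\in C$.

**Preferences.** The routes are:

| Man | Route, from worse to better |
|---|---|
| $u_x$ | $h,\ g,\ \{w_x,w_{\neg x}\}$ |
| $u_C$ | $h,\ g,\ \{w_{C,\ell}:\ell\in C\},\ \{w_\ell:\ell\in C\},\ p,\ q$ |
| $a$ | $h,\ g,\ p,\ q$ |
| $z$ | $h',\ q,\ g$ |

Every woman except $q$ uses one fixed strict order of the form

$$a\ \succ\ \text{variable men}\ \succ\ \text{clause men}\ \succ\ z .$$

Woman $q$ uses the reverse order.

**Links.** The links are the edges of the triangle $g,p,q$ and of the following paths:

- $u - h - g$ for every man $u\ne z$;
- $z - h' - q$;
- $g - w_\ell - p$ for every literal $\ell$;
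- $g - w_{C,\ell} - w_\ell$ for every clause $C$ and $\ell\in C$.

The instance has polynomial size, and no two men are linked. The women a man always sees are exactly the first two on his route.

The idea is that a clause man who chooses a false literal is drawn on to $p$, and the triangle cannot settle with him inside it.

### A satisfying assignment gives a path to stability

Make the following moves. Each takes a man to a single woman whom he sees and prefers.

1. One at a time, move each $u_x$ to $g$ and then to the woman of the true literal of $x$.
2. One at a time, move each $u_C$ to $g$ and then to some $w_{C,\ell}$ with $\ell$ true.
3. Move $a$ to $g$ and then $p$. Move $z$ to $q$ and then $g$. Move $a$ to $q$.

Now $a$ and $z$ have their first choices. A variable man can prefer only the woman of the opposite literal, and he does not see her. A clause man at $w_{C,\ell}$ sees just one better woman, $w_\ell$, and she prefers the variable man she has. So the matching is locally stable.

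### A path to stability gives a satisfying assignment

Let $M$ be a locally stable matching reached from the empty matching. We determine $M$ in four steps.

**(1) Every man other than $z$ has a partner he prefers to $g$.**

If such a man were at $g$, he would block: $u_x$ with $w_x$, $u_C$ with any $w_{C,\ell}$, and $a$ with $p$. Indeed, in each case the woman is linked to $g$ and ranks him first among the men whose routes contain her. So $g$ is single or has her last choice $z$. Any other man who was single or at $h$ would therefore block with $g$.

**(2) Man $z$ is at $g$.**

He always sees $q$, who ranks him first, so he is at $q$ or $g$. If he were at $q$, then $g$ would be single by (1), and he would block with her.

**(3) Man $a$ is at $q$.**

Otherwise he is at $p$, by (1). Since he does not block with $q$, she has a partner, who must be a clause man $u_C$. So $M$ contains the three pairs

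$$(z,g),\qquad (a,p),\qquad (u_C,q).$$

Consider the first step after which all three pairs are present. It creates one of them. None of these three men always sees the woman shown, so the mover came from a worse woman on his route who is linked to her. Thus $z$ came from $q$, or $a$ came from $g$, or $u_C$ came from $g$ or $p$. In every case the step leaves one of $g,p,q$ single, a contradiction.

**(4) The formula is satisfiable.**

By (1), each $u_x$ is at $w_x$ or $w_{\neg x}$. Make that literal true.

By (3), $q$ has her last choice, so a clause man at $p$ would block with her. Hence $p$ is single, and a clause man at any $w_\ell$ would block with $p$. By (1), each $u_C$ is therefore at some $w_{C,\ell}$.

He sees and prefers $w_\ell$, so she is not single. Her partner is not a clause man, so he is the variable man of $\ell$. Thus $\ell$ is true and $C$ is satisfied. ∎

## 4. Reaching a given matching

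Preferences are *correlated* if each man–woman pair has a positive weight and all agents prefer heavier pairs. A *job-market game* is one in which the men have no links at all.

**Theorem 2.** *For strict, complete, correlated preferences, it is NP-hard to decide whether a given locally stable matching can be reached*

1. *from a given matching, in a job-market game;*
2. *from the empty matching, when no two men are linked.*

Part 1 is [2, Theorem 1]. Part 2 strengthens [2, Theorem 2], whose construction uses links within both sides.

We keep the idea from [2] of a path that branches into the literals. There, all men travel in the same direction and their order must be controlled. Here the variable men and clause men travel in opposite directions, so they are forced to meet.

**Proof.** Take a CNF formula with variables $x_1,\dots,x_n$ and nonempty clauses $C_1,\dots,C_m$.

Build a *road* of women on levels $-m,\dots,n$. Level $0$ has a woman $w_\ell$ for each literal $\ell$. Every other level $k$ has one woman $r_k$. Link every two women on consecutive levels. There is a man $u_i$ for each variable and a man $v_j$ for each clause, with routes

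$$
\begin{aligned}
u_i:&\quad h_i,\ r_{-m},\dots,r_{-1},\ \{w_{x_i},w_{\neg x_i}\},\ r_1,\dots,r_i,\\
v_j:&\quad h'_j,\ r_n,\dots,r_1,\ \{w_\ell:\ell\in C_j\},\ r_{-1},\dots,r_{-j}.
\end{aligned}
$$

The first woman on a man's route is his private *home*. She is linked to the second, his *entrance*.

For part 1, each man starts at his home and has no links. For part 2, each man starts single and is linked to his home.

Give a man and the $k$-th woman on his route weight $k$, and give all other pairs weight $1/2$. Break ties by adding distinct numbers from $[0,1/2)$. The target matches each $u_i$ to $r_i$ and each $v_j$ to $r_{-j}$. It is locally stable because every man has his first choice.

*Suppose the formula is satisfiable.* One at a time, walk each $u_i$ to the woman of his false literal. Then walk $v_m,\dots,v_1$, in this order, through true literals to their targets. Finally walk $u_n,\dots,u_1$, in this order, to their targets. Every move is to a single woman, so the target is reached.

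*Suppose the target is reached.* A man can join the road only at his entrance. Call the period from his last arrival there his *journey*. During it he is never single, and each of his moves advances him exactly one level in his direction. So the journey of a man $u$ visits exactly one literal, say $\ell(u)$.

Fix $u_i$ and $v_j$. When the later of their journeys begins, one of them is at his entrance, so the level of $u_i$ is at most that of $v_j$. At the end it is greater. Each step changes the difference by at most one, so at some time they are on the same level. They have different partners, so this is level $0$, and

$$\ell(u_i)\neq\ell(v_j)\qquad\text{for all } i,j.$$

Make every $\ell(u_i)$ false. Then every $\ell(v_j)\in C_j$ is true. ∎

## 5. Two complements to Theorem 1

**Membership in NP.** With unrestricted links, shortest paths to stability can be exponentially long [2, Theorem 5]. This cannot happen in the setting of Theorem 1.

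**Proposition 3.** *If no two men are linked, every matching reachable from the empty matching is reachable in at most $|U||W|$ steps. Hence the problem in Theorem 1 is NP-complete.*

**Proof.** Given a sequence of steps, keep only the moves each man makes after the last time he is single. By induction, the new sequence keeps each man single until that time and gives him his original partners afterwards.

Indeed, at a kept move the mover is in the same situation as originally, so he still sees and prefers the woman. Any man he originally displaced became single at that step, and so has not yet moved in the new sequence. The woman is therefore single, and the move is legal and displaces nobody.

The final matching is unchanged. Each man now only improves, so he moves at most $|W|$ times. ∎

**One exceptional woman is necessary.** Suppose all women have the same strict list. Each step improves one man and can harm only a man lower on that list. So the men's outcomes, listed in that order, improve lexicographically, and every maximal sequence of steps ends in a locally stable matching. This is the standard potential argument for correlated preferences (see [3]). Theorem 1 shows that reversing one woman's list already makes the question NP-hard.
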